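\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\NP}{\textbf{NP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Embed}[2]{\textsc{Embed}_{#1\rightarrow #2}}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{A short proof that embeddability in $\R^3$ is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of de Mesmay, Rieck, Sedgwick and Tancer that it is \NP-hard to test whether a $2$-complex, a $3$-complex or a triangulated $3$-manifold embeds in $\R^3$. Like the original proof, ours applies to $3$-manifolds bounded by tori and to the existence of an $\Sp^3$ filling. The original relies on deep theorems about Dehn filling, whereas ours needs only textbook topology. We write a formula as a list of words, realize the words by a link in a connected sum of copies of $\Sp^1\times\Sp^2$, and tie two trefoils in every component. The trefoils force certain linking numbers to vanish in any embedding, and a satisfying assignment can then be read off from first homology.
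\end{abstract}

\section{Introduction}

The problem $\Embed{k}{d}$ takes as input a finite simplicial complex of dimension $k$ and asks whether it has a piecewise-linear embedding in $\R^d$. For $d=2$ there is a linear-time algorithm~\cite{GR}. For $d\geq 4$ the problem is polynomial when $k<(2d-2)/3$~\cite{CKV} and \NP-hard when $(2d-2)/3\leq k\leq d$~\cite{MTW}. For $d=3$, decidability is due to Matou\v{s}ek, Sedgwick, Tancer and Wagner~\cite{MSTW}, and de Mesmay and Tancer~\cite{dMT} recently found a doubly exponential algorithm for inputs that are $3$-manifolds bounded by tori.

\NP-hardness in dimension three was established by de Mesmay, Rieck, Sedgwick and Tancer~\cite{dMRST}, and theirs is the only proof we know of. Its difficult part is to show that the manifold built from an unsatisfiable formula has no embedding. This is done by an analysis of compressing disks that uses Fox's re-embedding theorem~\cite{Fox}, the Dehn filling theorems of Culler, Gordon, Luecke and Shalen~\cite{CGLS} and of Scharlemann~\cite{Sch}, the Gordon--Litherland classification of planar surfaces in cable spaces~\cite{GL}, and the boundary irreducibility of the exterior of a certain knotted handlebody.

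\paragraph*{Our results.} We prove the same theorem by a different reduction, which requires none of these results.

\begin{theorem}[\cite{dMRST}]\label{t:main}
Each of $\Embed{2}{3}$, $\Embed{3}{3}$ and \textsc{3-Manifold Embeds in $\R^3$} is \NP-hard.
\end{theorem}

The third problem is $\Embed{3}{3}$ for inputs that are triangulated $3$-manifolds. Since \textsc{3-SAT} is \NP-hard, Theorem~\ref{t:main} follows from the next statement, which also recovers the hardness of deciding whether there is an $\Sp^3$ filling.

\begin{theorem}\label{t:reduction}
From a 3-CNF formula $\Phi$ one can compute in polynomial time a triangulated connected orientable $3$-manifold $M$, whose boundary is a nonempty union of tori, such that the following are equivalent:
\begin{enumerate}[(i)]
\item $\Phi$ is satisfiable;
\item some Dehn filling of $M$ is $\Sp^3$;
\item $M$ embeds in $\R^3$;
\item the $2$-skeleton of $M$ embeds in $\R^3$.
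\end{enumerate}
\end{theorem}

Other targets are treated in Section~\ref{s:corollary}. The following was proved in~\cite[Corollary~1.2]{dMRST} for irreducible atoroidal targets.

\begin{cor}\label{c:targets}
Fix a closed connected orientable $3$-manifold $P$. It is \NP-hard to decide whether a triangulated connected orientable $3$-manifold bounded by tori embeds in $P$.
\end{cor}

\paragraph*{Outline and techniques.}
In Section~\ref{s:reduction} we turn $\Phi$ into a list of words, and the words into a link in a connected sum $Y$ of copies of $\Sp^1\times\Sp^2$. The manifold $M$ is the exterior of this link with some boundary tori filled. A satisfying assignment selects components that cancel the summands of $Y$ one at a time, and this embeds $M$ in $\Sp^3$ (Section~\ref{s:forward}). Conversely, an embedding selects components that form a basis of $H_1(Y)$, and such a basis gives a satisfying assignment (Section~\ref{s:backward}). Only one step of the converse goes beyond homology: curves in disjoint trefoil exteriors in $\Sp^3$ have linking number zero. We derive this from van Kampen's theorem in Section~\ref{s:trefoils}. Section~\ref{s:triangulation} deals with triangulations.

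From~\cite{dMRST} we keep the plan of recording truth values by Dehn fillings of a partly filled link exterior, and the use of the fact that a family of tori in $\Sp^3$ cannot be incompressible on all sides. The lemmas we combine are classical. The cancellation is that of $1$- and $2$-handles in Kirby calculus~\cite[Section~5.4]{GS}. The statement about trefoils is a weak form of the fact that disjoint nontrivial knot exteriors in $\Sp^3$ lie in disjoint balls; see~\cite[Section~2]{Bud}. That local knots constrain surgery is familiar from Property~P for composite knots~\cite{BM}. The order of our cancellations (true literals, clauses, false literals) resembles the order of collapses in Tancer's hardness proof for collapsibility~\cite{Tan}. Linking numbers have also replaced Borromean rings in hardness proofs for the trivial sublink problem; see~\cite{CCNS}, which describes an earlier argument of Tancer as well.

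\section{Preliminaries}\label{s:prelim}

All spaces and embeddings are piecewise linear, and homology has integer coefficients. Our $3$-manifolds are compact, connected and orientable. For background see~\cite{Hat,Moi,Rol}.

\subsection{Dehn filling and surgery}

Let $K$ be a knot in a $3$-manifold, with tubular neighborhood $N(K)$. A \emph{meridian} of $K$ is an essential simple closed curve on $\partial N(K)$ that bounds a disk in $N(K)$. By a \emph{longitude} we mean \emph{any} simple closed curve on $\partial N(K)$ that crosses a meridian exactly once. The \emph{exterior} of a link is what remains after deleting the interiors of disjoint tubular neighborhoods of its components.

To \emph{fill} a boundary torus along an essential simple closed curve is to attach a solid torus in which that curve bounds a disk. Filling the exterior of $K$ along a meridian restores the original manifold. Filling it along a longitude is called a \emph{longitudinal surgery} on $K$. Two solid tori glued so that their meridians cross once form $\Sp^3$.

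\subsection{Submanifolds of $\Sp^3$}

We use three standard facts. A connected subspace is \emph{$\pi_1$-injective} if its inclusion is injective on fundamental groups.
\begin{enumerate}[(F1)]
\item A closed connected surface separates $\Sp^3$ into two sides. For a $2$-sphere, both sides are balls (Alexander's theorem).
\item Let $\Sp^3=X\cup V$, where $X$ is a $3$-manifold, $V$ is a disjoint union of $3$-manifolds, and $T=X\cap V$ is the boundary of both. Then $H_1(T)\to H_1(X)\oplus H_1(V)$ is an isomorphism (Mayer--Vietoris), and the linking number is a perfect pairing $H_1(X)\times H_1(V)\to\Z$ (Alexander duality).
\item If two $3$-manifolds are glued along one boundary component that is $\pi_1$-injective in both, then both are $\pi_1$-injective in the union (van Kampen's theorem and the normal form for amalgamated products).
\end{enumerate}

By (F2), a submanifold of $\Sp^3$ bounded by tori has the homology of a link exterior:

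\begin{lemma}\label{l:homology}
Let $X\subset\Sp^3$ be a $3$-manifold with boundary tori $T_1,\dots,T_r$, and let $V_i$ be the closed side of $T_i$ that does not contain $X$. Then $H_1(V_i)$ and the kernel of $H_1(T_i)\to H_1(V_i)$ are infinite cyclic. They have generators $k_i$ and $e_i$, respectively, such that $e_1,\dots,e_r$ is a basis of $H_1(X)$ and $\lk(e_i,k_j)=\delta_{ij}$.
\end{lemma}

\begin{proof}
Since $X$ is connected, the $V_i$ are disjoint, and (F2) applies to their union. Let $J_i$ be the kernel in the statement. The isomorphism in (F2) shows that $\bigoplus J_i$ maps isomorphically to $H_1(X)$, and that $J_i$ and $H_1(V_i)$ are free abelian with ranks adding up to $2$. A cycle in $J_i$ bounds in $V_i$, so it has linking number zero with every cycle in $V_j$ for $j\neq i$. The perfect pairing is thus block diagonal, and $J_i$ pairs perfectly with $H_1(V_i)$. Hence both have rank one, and we can choose dual generators.
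\end{proof}

\section{The reduction}\label{s:reduction}

Let $\Phi$ have $n\geq1$ variables and clauses $c_1,\dots,c_m$. We regard a clause as a set of literals, and write $\bar x$ for the negation of $x$.

\paragraph{The words.} Let $A$ be the alphabet whose $g=2n+m$ letters are the literals and the clauses. Let $W$ consist of the following words:
\[
\begin{array}{lll}
\text{a \emph{literal word}} & \ell & \text{for each literal }\ell,\\[2pt]
\text{a \emph{clause word}} & c\,\ell\,\ell & \text{for each clause $c$ and each $\ell\in c$},\\[2pt]
\text{a \emph{variable word}} & x\,\bar x\,c_1c_1c_2c_2\cdots c_mc_m & \text{for each variable }x.
\end{array}
\]
Let $F\subset W$ be the set of variable words. For a word $w$, let $[w]\in\Z^A$ be the vector that counts its letters. Call $B\subset W$ a \emph{basis} if the vectors $[w]$, $w\in B$, form a basis of the group $\Z^A$. Call $B$ \emph{triangular} if we can write $B=\{w_1,\dots,w_g\}$ and $A=\{a_1,\dots,a_g\}$ so that each $w_i$ contains $a_i$ exactly once and contains no $a_j$ with $j>i$.

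\begin{lemma}\label{l:words}
\begin{enumerate}[(a)]
\item If $\Phi$ is satisfiable, then some triangular set contains $F$.
\item If some basis contains $F$, then $\Phi$ is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a satisfying assignment and a true literal $\ell_c$ in each clause $c$. List the words of the true literals, then the words $c\,\ell_c\ell_c$, then the variable words. Each word in this list has exactly one letter that has not appeared earlier, and contains it once. This letter is, respectively, the true literal, the clause, or the false literal.

(b) Let $B\supset F$ be a basis. Its vectors remain linearly independent modulo $2$. All clause words of $c$ reduce to $[c]$, so $B$ contains at most one of them. The variable word of $x$ reduces to $[x]+[\bar x]$, so $B$ contains at most one of the literal words $x$ and $\bar x$. As $|B\setminus F|=n+m$, we must have equality every time. Thus $B$ contains exactly one word $c\,\ell_c\ell_c$ for each clause $c$, and declaring the literals in $B$ to be true defines an assignment.

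Let $u$ be the number of clauses $c$ for which $\ell_c$ is false. Define a homomorphism $f\colon\Z^A\to\Z$ by sending true literals to $0$, false literals to $1$, and each clause $c$ to $-2f(\ell_c)$. Then $f$ vanishes on the literal words and clause words in $B$, and equals $1-4u$ on every variable word. Since $f$ is onto and $B$ generates $\Z^A$, we get $1-4u=\pm1$. Hence $u=0$, and the assignment satisfies $\Phi$.
\end{proof}

\paragraph{The link.} For each letter $a\in A$, remove two open balls from $\Sp^3$ and identify their boundary spheres by an orientation-reversing map; the $2g$ balls have disjoint closures. The result $Y$ is a connected sum of $g$ copies of $\Sp^1\times\Sp^2$. It contains disjoint spheres $\Sigma_a$, $a\in A$, which we coorient. Intersection numbers with these spheres identify $H_1(Y)$ with $\Z^A$.

Choose disjoint oriented knots $K_w\subset Y$, $w\in W$, such that $K_w$ crosses $\Sigma_a$ once for each occurrence of $a$ in $w$, always positively. Thus $K_w$ has homology class $[w]$. It does not matter how these curves are knotted or linked.

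\paragraph{The trefoils.} Tie two small trefoils in each $K_w$, keeping the name $K_w$. That is, take two small balls that each meet the link in a short unknotted arc of $K_w$, and replace each arc by an arc knotted as a trefoil. All these balls are disjoint from each other and from the spheres $\Sigma_a$.

Let $X$ be the exterior of the resulting link, and let $T_w=\partial N(K_w)$. Each of the balls meets $X$ in a ball with a knotted hole, which is homeomorphic to the exterior of a trefoil in $\Sp^3$. We record what this gives:
\begin{quote}
$(*)$\quad $X$ contains pairwise disjoint trefoil exteriors $E_w,E'_w$ ($w\in W$), and $K_w$ has meridians $\mu_w\subset E_w\cap T_w$ and $\mu'_w\subset E'_w\cap T_w$.
\end{quote}

\paragraph{The 3-manifold.} Let $M$ be obtained from $X$ by filling $T_w$ along an arbitrary longitude for every $w\in F$. It is connected and orientable, and its boundary consists of the tori $T_w$ with $w\notin F$. The next two sections apply whichever choices were made in the construction.

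\section{$\Phi$ satisfiable $\Rightarrow$ $M$ has an $\Sp^3$ filling}\label{s:forward}

To \emph{cut and cap} along a $2$-sphere is to cut a manifold along it and attach a ball to each of the two new boundary spheres.

\begin{lemma}\label{l:cancel}
Suppose that a knot $K$ in a closed $3$-manifold meets a $2$-sphere $\Sigma$ transversely in a single point. Then any longitudinal surgery on $K$ gives the same manifold as cutting and capping along $\Sigma$, by a homeomorphism that is the identity outside a regular neighborhood $R$ of $\Sigma\cup K$.
\end{lemma}

\begin{proof}
The neighborhood $R$ is $\Sigma\times[-1,1]$ with a $1$-handle joining its two boundary spheres, so $\partial R$ is a sphere. It suffices to show that both operations turn $R$ into a ball. Cutting and capping turns it into two balls joined by a $1$-handle, which form a ball.

For the surgery, identify $R$ with a regular neighborhood of $(\mathrm{pt}\times\Sp^2)\cup(\Sp^1\times\mathrm{pt})$ in $\Sp^1\times\Sp^2$. Its complement is an open ball. The exterior of $K=\Sp^1\times\mathrm{pt}$ in $\Sp^1\times\Sp^2$ is a solid torus $\Sp^1\times\D^2$, whose meridian is also a meridian of $K$. A longitude crosses this curve once, so the surgery turns $\Sp^1\times\Sp^2$ into $\Sp^3$. It therefore turns $R$ into a ball.
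\end{proof}

\begin{proposition}\label{p:forward}
If $\Phi$ is satisfiable, then some Dehn filling of $M$ is $\Sp^3$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:words}(a) there is a triangular set $B=\{w_1,\dots,w_g\}\supset F$, with letters ordered $a_1,\dots,a_g$. Fill $T_w$ along a longitude for $w\in B\setminus F$, and along a meridian for $w\notin B$. The filled manifold is the result of longitudinal surgeries on $K_{w_1},\dots,K_{w_g}$ in $Y$.

Let $Y_i$ be obtained from $Y$ by cutting and capping along all $\Sigma_{a_j}$ with $j>i$. Then $Y_g=Y$ and $Y_0=\Sp^3$. By triangularity, the knots $K_{w_1},\dots,K_{w_i}$ survive in $Y_i$; the last of them meets $\Sigma_{a_i}$ once, and the others miss it. By Lemma~\ref{l:cancel}, the surgeries on $K_{w_1},\dots,K_{w_i}$ in $Y_i$ give the same manifold as the surgeries on $K_{w_1},\dots,K_{w_{i-1}}$ in $Y_{i-1}$. Applying this for $i=g,\dots,1$ shows that the filled manifold is $\Sp^3$.
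\end{proof}

\section{$M$ embeds in $\Sp^3$ $\Rightarrow$ $\Phi$ satisfiable}\label{s:backward}

The trefoils enter through the following statement, which is proved in Section~\ref{s:trefoils}.

\begin{proposition}\label{p:trefoils}
Let $E,E'\subset\Sp^3$ be disjoint submanifolds, each homeomorphic to a trefoil exterior. Then $\lk(\gamma,\gamma')=0$ for all closed curves $\gamma\subset E$ and $\gamma'\subset E'$.
\end{proposition}

\begin{proposition}\label{p:backward}
If $M$ embeds in $\Sp^3$, then some basis contains $F$, and hence $\Phi$ is satisfiable.
\end{proposition}

\begin{proof}
Regard $X\subset M$ as a submanifold of $\Sp^3$, and let $V_w$, $k_w$ and $e_w$ be given by Lemma~\ref{l:homology}. By $(*)$ and Proposition~\ref{p:trefoils},
\begin{equation}\label{e:zero}
\lk(\mu_v,\mu'_w)=0\qquad\text{for all }v,w\in W.
\end{equation}
This includes the case $v=w$, which is the reason for tying two trefoils in each component. Define integers $q_w$ by $[\mu'_w]=q_wk_w$ in $H_1(V_w)$, and put
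\[
B=\{w\in W: q_w\neq0\}.
\]
For $w\in F$, the side $V_w$ is the solid torus attached in the construction of $M$. The curve $\mu'_w$ crosses its meridian once, so $q_w=\pm1$. Thus $F\subset B$.

To show that $B$ is a basis, we express the meridians in the basis $(e_w)$ of $H_1(X)$.
\begin{itemize}
\item Let $w\notin B$. The curve $\mu_w$ is parallel to $\mu'_w$ on $T_w$, so it is null-homologous in $V_w$. Its class in $H_1(T_w)$ is therefore a multiple of $e_w$. This class is primitive, so $[\mu_w]=\pm e_w$.
\item Let $w\in B$ and $v\in W$. Push $\mu_v$ into the interior of $E_v$, so that it misses $V_w$. Then~\eqref{e:zero} reads $q_w\lk(\mu_v,k_w)=0$, so $\lk(\mu_v,k_w)=0$. In other words, the $e_w$-coordinate of $[\mu_v]$ is zero.
\end{itemize}
Together, these show that the meridians generate exactly the subgroup $\langle e_w:w\notin B\rangle$ of $H_1(X)$. Since $Y$ is obtained from $X$ by filling along the meridians,
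\[
H_1(Y)=H_1(X)/\langle[\mu_v]:v\in W\rangle=H_1(X)/\langle e_w:w\notin B\rangle .
\]
Hence the images of the $e_w$, $w\in B$, form a basis of $H_1(Y)=\Z^A$. Each $e_w$ is represented by a cycle on $\partial N(K_w)$, so its image is an integer multiple of $[K_w]=[w]$. For a member of a basis the multiplier must be $\pm1$. So $B$ is a basis, and $\Phi$ is satisfiable by Lemma~\ref{l:words}(b).
\end{proof}

\section{Disjoint trefoil exteriors do not link}\label{s:trefoils}

Recall first why the boundary of a trefoil exterior $E$ is $\pi_1$-injective. In the standard presentation $\pi_1(E)=\langle y,z\mid y^2=z^3\rangle$, a basis of $\pi_1(\partial E)\cong\Z^2$ maps to the meridian $yz^{-1}$ and the central element $y^2$; see~\cite[Chapter~3]{BZ}. Suppose that $(yz^{-1})^iy^{2j}=1$. Passing to the quotient $\Z/2*\Z/3$ gives $i=0$, and the homomorphism to $\Z$ with $y\mapsto3$, $z\mapsto2$ then gives $j=0$.

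\begin{proof}[Proof of Proposition~\ref{p:trefoils}]
Let $C$ be the closure of $\Sp^3\setminus(E\cup E')$, a $3$-manifold with boundary $\partial E\sqcup\partial E'$. Suppose that both tori were $\pi_1$-injective in $C$. Attaching first $E$ and then $E'$, and using (F3) each time, we would find a copy of $\Z^2$ in $\pi_1(\Sp^3)$. So, by symmetry, we may assume that some nonzero $\alpha\in\pi_1(\partial E)=H_1(\partial E)$ is null-homotopic in $C$.

As $\alpha$ vanishes in $H_1(C\cup E')$, the isomorphism in (F2) shows that it is nonzero in $H_1(E)\cong\Z$. Push $\gamma'$ into the interior of $E'$. Then $\lk(\alpha,\gamma')=0$, because $\alpha$ bounds in $C$. The homomorphism $\lk(\,\cdot\,,\gamma')\colon H_1(E)\to\Z$ thus vanishes on a nonzero element of an infinite cyclic group, so it is zero.
\end{proof}

\section{Triangulating $M$}\label{s:triangulation}

We are free to choose the link and the longitudes, so no diagrams or framings need to be tracked.

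\begin{lemma}\label{l:triangulation}
For suitable choices in Section~\ref{s:reduction}, a triangulation of $M$ can be computed from $\Phi$ in polynomial time.
\end{lemma}

\begin{proof}
Let $s$ be the total length of the words in $W$. Number the occurrences of letters $1,\dots,s$ so that those of each letter $a$ form an interval $\{i_a,\dots,j_a\}$. Let $\sigma(r)$ be the occurrence that follows $r$ in its word, read cyclically. In $\Sp^3=\R^3\cup\{\infty\}$, take as the two balls for $a$ the box
\[
[i_a-\tfrac13,\,j_a+\tfrac13]\times[\tfrac23,\tfrac43]\times[-1,0]
\]
and its image under the reflection in the second coordinate. Glue their boundaries by this reflection. For $r=1,\dots,s$, draw the polygonal arc with successive vertices
\[
(r,-1,0),\quad(r,-1,r),\quad(r,0,r),\quad(\sigma(r),0,r),\quad(\sigma(r),1,r),\quad(\sigma(r),1,0).
\]
These arcs are disjoint: where the second coordinate is $\pm1$ they lie on distinct vertical lines, and in between they lie at distinct heights. The gluing joins the end of arc $r$ to the start of arc $\sigma(r)$, so the arcs close up to knots $K_w$ with the required crossings. For each $w$, tie two fixed small trefoils with axis-parallel edges and rational vertices in the first unit segment of one of its arcs.

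The boxes and arcs are subcomplexes of a cubical grid of fixed mesh on $[0,s+1]\times[-2,2]\times[-2,s+1]$. Subdivide the grid barycentrically, cone off its outer boundary, remove the open boxes and glue. This triangulates $Y$ with $O(s^2)$ tetrahedra and with the link in the $1$-skeleton. In the second barycentric subdivision, the simplicial neighborhoods of the $K_w$ are disjoint solid tori. Deleting their interiors gives $X$.

Now let $w\in F$. The $2$-cell dual to an edge of $K_w$ meets $T_w$ in a meridian made of edges. Subdivide once more and cut $T_w$ along this meridian. A shortest edge path through the interior of the resulting annulus, joining the two copies of one vertex, closes up to a longitude $\lambda$. We fill along $\lambda$ by coning, as in~\cite[Section~7]{dMRST}. Cut a copy of $T_w$ along $\lambda$ and cone off the two boundary circles to get a sphere. Take the cone over this sphere, and identify the two added disks. The result is a solid torus with boundary $T_w$ in which $\lambda$ bounds a disk. Attach these solid tori to $X$, and subdivide barycentrically twice to obtain a simplicial complex. Every step takes polynomial time.
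\end{proof}

The last ingredient is the passage to $2$-complexes. It is treated for general $3$-complexes in~\cite[Section~12]{MSTW}; for manifolds a direct argument is short.

\begin{lemma}\label{l:skeleton}
Let a $3$-manifold $M$ be triangulated by the barycentric subdivision of a simplicial complex. Then every embedding of its $2$-skeleton $M^{(2)}$ in $\Sp^3$ extends to an embedding of $M$.
\end{lemma}

\begin{proof}
A tetrahedron $\tau$ meets $\partial M$ in a single proper face, possibly empty. So the surface $\partial\tau\setminus\partial M$ is connected, and it cuts the interior of $M$ into just two pieces, one of which is the interior of $\tau$. Hence $M\setminus\tau$ is connected. A path in $M\setminus\tau$ through another tetrahedron $\rho$ can be rerouted along the connected set $\partial\rho\setminus\tau$. Thus $M^{(2)}\setminus\partial\tau$ is connected as well.

Now let $M^{(2)}\subset\Sp^3$. By the above, one of the two open sides of the sphere $\partial\tau$ misses $M^{(2)}$. This side is a component of $\Sp^3\setminus M^{(2)}$ with frontier $\partial\tau$, so distinct tetrahedra give disjoint sides. By (F1) its closure is a ball, and we extend the embedding by mapping $\tau$ onto that ball.
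\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reduction}]
Output the barycentric subdivision of the triangulation from Lemma~\ref{l:triangulation}. Neither $M$ nor $M^{(2)}$ is homeomorphic to $\Sp^3$, so each embeds in $\R^3$ exactly when it embeds in $\Sp^3$. Proposition~\ref{p:forward} gives (i)$\Rightarrow$(ii), the implication (ii)$\Rightarrow$(iii) is immediate, and Proposition~\ref{p:backward} gives (iii)$\Rightarrow$(i). Lemma~\ref{l:skeleton} gives (iii)$\Leftrightarrow$(iv).
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Proof of Corollary~\ref{c:targets}}\label{s:corollary}

Here we use one more classical result, the Kneser--Milnor theorem~\cite{Mil}: a closed oriented $3$-manifold is a connected sum of finitely many prime manifolds other than $\Sp^3$, uniquely up to order. In particular, the number of these summands is additive under connected sum, and it is zero only for $\Sp^3$.

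As in~\cite{dMRST}, we send $\Phi$ to $P\#M$. This manifold is bounded by tori, and it is triangulated in polynomial time by removing an interior tetrahedron from subdivisions of $P$ and $M$ and gluing. If $\Phi$ is satisfiable, then $P\#M$ embeds in $P\#\Sp^3\cong P$.

Conversely, suppose that $P\#M$ embeds in $P$. The image of the connected sum sphere bounds a punctured copy of $P$ on one side, and its other side contains the punctured copy of $M$. Capping off this other side with a ball gives a closed manifold $Z\supset M$, and $P$ is a connected sum of $P$ and $Z$. Counting prime summands shows that $Z\cong\Sp^3$. So $\Phi$ is satisfiable by Proposition~\ref{p:backward}. \qed

\end{document}
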